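\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\TO}{\widetilde{\mathcal{O}}}
\newcommand{\TOM}{\widetilde{\Omega}}

\title{The Input/Output Complexity of Join Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many I/Os are needed, in the worst case, to enumerate the result of a natural join. Let $N$ bound the size of the relations, $M$ be the size of internal memory, $B$ the block size, and $\rho$ the fractional edge cover number of the join. For triangles (Pagh and Silvestri, PODS 2014) and for all other graph patterns (Deng and Tao, ICDT 2024) the answer is $N^\rho/(M^{\rho-1}B)$. For general joins it has been open. We give a deterministic algorithm that enumerates every join of arity $\alpha$ with $\TO(N^\rho/(M^{\sigma-1}B))$ I/Os, where $\sigma=\max\{1,\rho/(\alpha-1)\}$, and we show that this exponent of $M$ is best possible for every $\alpha$ and every integer $\rho$. We then prove that the exact complexity of an individual join is given by no formula. Even with $M=N^{0.99}$, it is \emph{undecidable} whether a given join needs $N^{\rho-o(1)}/B$ I/Os or can be enumerated with polynomially fewer. For small memories, the exponent of $M$ in the optimal bound cannot even be approximated, already when $\rho=3$. Our lower bounds hold for randomized algorithms and make no indivisibility assumption.
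\end{abstract}

\section{Introduction}

Multiway joins are the basic operation of relational query processing, and in the RAM model their worst-case cost is fully understood. If every relation has at most $N$ tuples, the result can have $\Theta(N^\rho)$ tuples and no more, where $\rho$ is the value of a small linear program attached to the query~\cite{AGM}. There are algorithms that run in time $\BO(N^\rho)$~\cite{NPRR}.

When the data reside on disk, a result only has to pass through internal memory on its way to the next operator. It need not be written out, so one I/O can account for far more than $B$ results. Pagh and Silvestri~\cite{PS} determined how much this helps for the triangle join, whose I/O complexity is $N^{3/2}/(\sqrt M B)$. They asked for an extension to more general queries. The extensions found since then suggest that the linear program for $\rho$ has a counterpart in external memory, from which the I/O complexity of any join could be read off.

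We show that there is no such counterpart, and we determine what can be guaranteed in its place. Our contributions are these:
\begin{itemize}
\item We give a deterministic algorithm for all joins, with an I/O bound that depends only on $\rho$ and the arity. For binary relations it gives the known optimal bound, up to logarithmic factors.
\item We prove that the dependence on the arity is the right one. For some joins of large arity, even a memory of $N^{0.99}$ words saves no more than logarithmic factors over $N^\rho/B$.
\item We prove that it is undecidable whether internal memory helps for a given join. This holds for plain natural joins, with one common bound on the relation sizes and no functional dependencies.
\end{itemize}
Section~\ref{sec:results} contains the precise statements.

\subsection{State of the art}

The bound $N^\rho/(M^{\rho-1}B)$ is known for several families. After triangles~\cite{PS}, it was obtained, up to a sorting term, for Loomis--Whitney joins by Hu, Qiao and Tao~\cite{HQT}. Hu and Yi~\cite{HY} gave optimal algorithms for classes of acyclic joins. Deng, Silvestri and Tao~\cite{DST} came within a logarithmic factor of the bound for all graph patterns, and Deng and Tao~\cite{DT} removed that factor. For arbitrary joins, sorting-based evaluation gives $\TO(N^\rho/B)$ I/Os, a bound that does not improve with $M$.

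Further results come from the massively parallel (MPC) model. Koutris, Beame and Suciu~\cite{KBS} showed how to simulate MPC algorithms in external memory. When $M$ is large enough, a load of $N/p^{1/\kappa}$ on $p$ machines corresponds to $\TO(N^\kappa/(M^{\kappa-1}B))$ I/Os. The best general MPC algorithm, by Frisk, Fan and Koutris~\cite{FFK}, attains this load for a computable parameter $\kappa\ge\rho$, which can be much larger than $\rho$. Hu~\cite{Hu} and Hu and Tao~\cite{HT} proved that tuple-based MPC algorithms cannot always attain the exponent $\rho$. Their example, the \emph{boat join}, consists of two disjoint ternary relations linked by three binary ones. It is the closest predecessor of our lower bounds, which also link disjoint relations by smaller ones and fill the former with sparse random data. These works leave open the possibility that some other computable parameter describes the I/O complexity.

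Entropy functions are known to govern the output size of joins \emph{with functional dependencies}~\cite{GT,ANS}. Without dependencies, the output size is given by a linear program. Our reduction shows that the I/O complexity depends on the full set of entropy functions even then. It starts from a theorem of Yashfe~\cite{Yashfe}, stated in Section~\ref{sec:prelim}, which builds on his work with K\"uhne~\cite{KY}.

\subsection{Our results}\label{sec:results}

The first result is an algorithm for arbitrary joins.

\begin{theorem}\label{th:upper}
Let $\alpha\ge2$. Every join of arity at most $\alpha$ can be enumerated deterministically with
\[
\TO\left(\frac{N^\rho}{M^{\sigma-1}B}\right)\text{ I/Os},\qquad\text{where }\ \sigma=\max\left\{1,\frac{\rho}{\alpha-1}\right\}.
\]
\end{theorem}

For $\alpha=2$ this is $\TO(N^\rho/(M^{\rho-1}B))$. The second result shows that no better exponent of $M$ follows from $\rho$ and $\alpha$, and that $\rho$ alone guarantees no benefit from memory.

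\begin{theorem}\label{th:lower}
Let $r\ge2$ be an integer.
\begin{enumerate}
\item[(a)] For every $\alpha\ge2$ there is a join of arity $\alpha$ with $\rho=r$ that requires $\TOM(N^\rho/(M^{\sigma-1}B))$ I/Os for all $M\le N^{1/\alpha^2}$, with $\sigma$ as in Theorem~\ref{th:upper}.
\item[(b)] For every $\delta>0$ there is a join with $\rho=r$ that requires $\TOM(N^\rho/B)$ I/Os for all $M\le N^{1-\delta}$.
\end{enumerate}
\end{theorem}

Our main result concerns individual joins. Write $[m]=\{1,\dots,m\}$. A function $f:2^{[m]}\to\mathbb R$ is \emph{almost entropic} if it is a limit of functions $S\mapsto H(\xi_i:i\in S)$, where $\xi_1,\dots,\xi_m$ are random variables with finitely many values and $H$ is Shannon entropy.

\begin{theorem}\label{th:main}
Let $f:2^{[m]}\to\mathbb Z_{\ge0}$ with $f(\emptyset)=0$ and $m\ge1$. Let $\delta\in(0,1)$ be rational, and let $(p,s)$ be either $(m,2)$ or $(1,2^m)$. From these data one can compute a join with $\rho=p+2$ and the following properties.
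\begin{enumerate}
\item[(i)] If $f$ is almost entropic, then for every $\eta>0$ the join requires $\Omega(N^{\rho-\eta}/B)$ I/Os for all $M\le N^{(1-\delta)/(s-1)^2}$.
\item[(ii)] Otherwise, for some $\varepsilon>0$, it can be enumerated deterministically with
\[
\TO\left(\frac{N^\rho}{\min\{M^{1/p},N^\varepsilon\}\,B}\right)\text{ I/Os.}
\]
\end{enumerate}
\end{theorem}

The block size plays no role in this dichotomy, so we state its consequences for $B=1$. For a join $Q$, let $\theta_Q(\mu)$ be the infimum of all $\theta$ such that $\BO(N^\theta)$ I/Os suffice when $M=N^\mu$. Theorem~\ref{th:upper} gives $\theta_Q(\mu)\le\rho$. Define
\[
\chi(Q)=\liminf_{\mu\to0}\frac{\rho-\theta_Q(\mu)}{\mu}.
\]
This is the exponent of $M$ in the denominator of the optimal bound for small memories. For the triangle it is $1/2$.

\begin{corollary}\label{cor}
\textup{(a)} For every fixed $\mu\in(0,1)$, it is undecidable whether a given join $Q$ has $\theta_Q(\mu)<\rho$.

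\textup{(b)} No algorithm distinguishes joins with $\chi(Q)=0$ from joins with $\chi(Q)\ge1$, even among those with $\rho=3$.
\end{corollary}

In particular, $\theta_Q(1/2)$ is not the value of any rational linear or mixed integer program that can be computed from $Q$. Also, no algorithm estimates $\chi(Q)$ with additive error below $1/2$.

Section~\ref{sec:upper} presents the algorithm and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:undec} proves Theorem~\ref{th:main} and its corollary, and Section~\ref{sec:concl} lists some open questions.

\subsection{Preliminaries}\label{sec:prelim}

A \emph{join} $Q$ is a hypergraph $(V,E)$ without isolated vertices. Its vertices are called \emph{attributes}, and its \emph{arity} is the largest size of an edge. An \emph{instance} has a relation $R_e$ of at most $N$ tuples over $e$ for each $e\in E$. A \emph{result} is a tuple $x$ over $V$ whose projection $\pi_e x$ lies in $R_e$ for every $e$. A \emph{subinstance} is obtained by deleting tuples.

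The number $\rho$ is the minimum of $\sum_e\omega_e$ over all $\omega\ge0$ such that $\sum_{e\ni v}\omega_e\ge1$ for every $v$. By duality, it is also the largest total of nonnegative attribute weights under which every edge weighs at most~$1$. The join is fixed, and constants may depend on it. The symbols $\TO$ and $\TOM$ also hide powers of $\log N$. We assume throughout that $N$ is sufficiently large.

We work in the external memory model~\cite{AV}. A word has $w=\Theta(\log N)$ bits and holds one attribute value. Internal memory has $M\le N$ words and contains the whole state of the algorithm apart from the disk. An I/O moves a block of $B$ words, and $M/B$ is at least a sufficiently large constant. To \emph{enumerate} a join is to call a write-only procedure {\tt emit} once for each result. Our algorithms do so while the tuples witnessing the result are in memory, as required in~\cite{PS}. Our lower bounds do not need this. They apply to every randomized algorithm that emits the right set with probability at least $2/3$, however it encodes the data.

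A \emph{tile} is a subinstance that fits in internal memory. Our algorithms write a list of tiles such that every result belongs to exactly one of them. One scan of the list then enumerates the join. The tiles are built with the following standard subroutine.

\begin{lemma}\label{lem:lookup}
Given a table and a list of requests, both made of constant-size records with keys, all pairs with equal keys can be written to disk with $\TO(1+z/B)$ I/Os. Here $z=N^{\BO(1)}$ is the total size of the table, the requests and the output.
\end{lemma}
\begin{proof}
Sort both inputs by key and merge them. For each key, form the product of its two runs by a block nested loop. The cost is dominated by sorting and by writing the output.
\end{proof}

We use two classical inequalities. H\"older's inequality states that if $\omega_e\ge0$, $\sum_e\omega_e\ge1$ and $z_{e,i}>0$, then $\sum_i\prod_e z_{e,i}^{\omega_e}\le\prod_e(\sum_i z_{e,i})^{\omega_e}$. Shearer's inequality~\cite{CGFS} implies that if $1\le j\le k$, and every projection of a set $A$ of $k$-tuples on $j$ coordinates has size at most $z$, then $|A|\le z^{k/j}$.

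Finally, we need two facts about almost entropic functions. For each $m$ they form a closed convex cone~\cite{ZY}. Moreover, Yashfe~\cite[Theorem~1]{Yashfe} proved that \emph{no algorithm decides, given $m$ and an integer-valued function $f$ on $2^{[m]}$, whether $f$ is almost entropic}. We may assume $f\ge0$ and $f(\emptyset)=0$, since the answer is negative otherwise. Yashfe's theorem is used only to derive Corollary~\ref{cor}.

\section{Enumeration of arbitrary joins}\label{sec:upper}

Let $D\ge1$ be an integer with $D^{\alpha-1}\le N$, to be chosen later, and put $c=\lceil(N/D^{\alpha-1})^{1/\alpha}\rceil$. Then
\begin{equation}\label{eq:c}
2^{-\alpha}D\le N/c^\alpha\le D^{\alpha-1}.
\end{equation}

\subsection{Algorithm overview}

A \emph{box} $\beta$ assigns to each attribute a dyadic subinterval of $\{0,\dots,2^w-1\}$. Let $R_e(\beta)$ be the set of tuples of $R_e$ whose values lie in these intervals. To \emph{refine} a box at an attribute $v$, we halve the interval of $v$ recursively. A piece is not halved further if its interval is a single value or if it meets a stopping rule. The algorithm starts from the box that contains everything and proceeds as follows.

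\begin{enumerate}
\item For each attribute $v$ in turn, refine every current box $\beta$ at $v$. A piece $\beta'$ stops when $|R_e(\beta')|\le|R_e(\beta)|/c$ for \emph{every} $e\ni v$.
\item For each attribute $v$ in turn, refine every current box at $v$. A piece $\beta'$ stops when $|R_e(\beta')|\le D$ for \emph{some} $e\ni v$. If the interval of $v$ is a single value, that value is the only \emph{candidate} for $v$. Otherwise the candidates are the $v$-values in this set $R_e(\beta')$. Later pieces of $\beta'$ inherit them.
\item Build a tile for each final box $\beta$. If $|R_e(\beta)|\le D^{\alpha-1}$, the tile receives all of $R_e(\beta)$. Otherwise it receives the tuples of $R_e$ that consist entirely of candidates.
\end{enumerate}

Step~1 is a deterministic substitute for the vertex coloring of~\cite{PS}, with about $c$ colors per attribute. It takes care of a relation of arity $\alpha$ unless one of its attributes has become constant. Step~2 takes care of the relations with at most $\alpha-1$ attributes that still vary.

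\subsection{Analysis}

\subsubsection{Correctness}

\begin{lemma}\label{lem:tile}
The results of the tile of $\beta$ are exactly the results of the instance that lie in $\beta$. If $|R_e(\beta)|>D^{\alpha-1}$, at most $D^{\alpha-1}$ tuples over $e$ consist of candidates.
\end{lemma}
\begin{proof}
Candidates lie in the intervals of $\beta$, and every value of a result in $\beta$ is a candidate. This gives the first claim.

Each attribute has at most $D$ candidates. So the second claim holds if $|e|<\alpha$, or if some attribute of $e$ has a single value in $\beta$. In the remaining case, each of the $\alpha$ attributes of $e$ stopped in step~1 because of the stopping rule. Hence $|R_e(\beta)|\le N/c^\alpha\le D^{\alpha-1}$.
\end{proof}

The final boxes partition the space of tuples, so each result belongs to exactly one tile.

\subsubsection{I/O complexity}

We count boxes with the product bound of~\cite{AGM} as a potential, as in~\cite{NRR,DLT}. The new point is an additive term that keeps the potential of every box large.

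\begin{lemma}\label{lem:boxes}
The number of final boxes is $\TO((N/D)^\rho)$.
\end{lemma}
\begin{proof}
Fix an optimal fractional edge cover $\omega$. Summing over the current boxes, let
\[
\Phi=\sum_\beta\prod_{e\in E}\big(|R_e(\beta)|+a_e\big)^{\omega_e}.
\]
Initially $a_e=N$, so $\Phi\le(2N)^\rho$. When step~1 processes $v$, we divide $a_e$ by $c$ for all $e\ni v$. Throughout step~2 we put $a_e=D$. At the end of step~1 we have $a_e=N/c^{|e|}\ge2^{-\alpha}D$ by~\eqref{eq:c}, so this switch increases $\Phi$ by at most a constant factor.

Let $\lambda=1+|E|w$. Suppose that $\beta$ is refined at $v$ into pieces $\beta'$, and let $a'_e$ be the new value of $a_e$. We claim that for every $e\ni v$,
\begin{equation}\label{eq:split}
\sum_{\beta'}\big(|R_e(\beta')|+a'_e\big)\le\lambda\big(|R_e(\beta)|+a_e\big).
\end{equation}
The sets $R_e(\beta')$ partition $R_e(\beta)$, so we only have to count the pieces. There are at most $w$ levels of halving, and the boxes halved on one level are disjoint.

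In step~1, a halved box contains more than a $1/c$ fraction of $R_{e'}(\beta)$ for some $e'\ni v$. Thus there are at most $1+c|E|w\le c\lambda$ pieces, and $a'_e=a_e/c$. In step~2, a halved box contains more than $D$ tuples of $R_e(\beta)$. Thus there are at most $1+w|R_e(\beta)|/D$ pieces, and $a'_e=a_e=D$. In both cases~\eqref{eq:split} follows.

The factors of edges that avoid $v$ do not change. By H\"older's inequality for the edges that contain $v$, processing $v$ multiplies $\Phi$ by at most $\lambda^\rho$. This happens $2|V|$ times, so in the end $\Phi=\TO(N^\rho)$. Each final box contributes at least $D^\rho$ to $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
A tuple of $R_e$ lies in $(w+1)^{|e|}$ products of dyadic intervals over $e$. By sorting, we build tables that give the number and the list of tuples in each nonempty product. They have $\TO(N)$ entries.

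Steps~1 and~2 consist of $\BO(w)$ rounds, in each of which every current box requests $|E|$ counts. In step~3, each final box first requests the $\BO(D)$ tuples that define its candidates. For each $e$ it then either requests $R_e(\beta)$ or tests all combinations of candidates for membership in $R_e$. By Lemma~\ref{lem:tile}, this involves $\BO(D^{\alpha-1})$ records per box. We serve each round of requests by Lemma~\ref{lem:lookup} and sort the answers by box.

Since $N\le(N/D)^\rho D^{\alpha-1}$, Lemma~\ref{lem:boxes} bounds the total cost by
\[
\TO\big((N/D)^\rho D^{\alpha-1}/B\big).
\]
If $\rho\le\alpha-1$, take $D=1$. Otherwise take $D=\Theta(M^{1/(\alpha-1)})$, small enough for a tile to fit in memory.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The lower bound of~\cite{PS} cuts an execution into epochs and limits the output of each epoch. We do the same, but replace the indivisibility assumption by a counting argument on random subinstances, in the manner of~\cite{BC,KBS}.

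\begin{lemma}\label{lem:epoch}
For a suitable constant $c_0$, let $M'=c_0M\log N$. Suppose that an instance has result set $J$, and that each of its subinstances with at most $M'$ tuples in total has at most $\Lambda\ge1$ results. Then every algorithm needs at least $(|J|/(2\Lambda)-1)\lfloor M/B\rfloor$ I/Os in the worst case.
\end{lemma}
\begin{proof}
Suppose that an algorithm always uses fewer I/Os. Cut its execution into epochs of $\lfloor M/B\rfloor$ I/Os. There are fewer than $|J|/(2\Lambda)\le N^{|E|}$ epochs.

Run it on the random subinstance $I$ obtained by deleting each tuple independently with probability $\zeta=1/(20|E|)$. Each result is lost with probability at most $1/20$. By Markov's inequality, at least half of $J$ survives with probability at least $9/10$.

Give each epoch its own string of random bits, and fix these strings. The output of an epoch is then determined by its \emph{transcript}: the number of the epoch, the memory contents at its start, and the blocks it reads. There are $2^{\BO(M\log N)}$ transcripts. For each one, let $P$ be the set of pairs $(e,\pi_e x)$, where $e\in E$ and $x$ is emitted. The transcript can occur in a correct run only if all of $P$ is present in $I$. If $|P|>M'$, this has probability at most $(1-\zeta)^{M'}$. For large $c_0$, a union bound shows that with probability at least $9/10$ no such $P$ is present.

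Hence, with probability at least $2/3-1/10-1/10>0$, the run is correct, it emits at least $|J|/2$ results, and each epoch emits at most $\Lambda$ of them. This contradicts the bound on the number of epochs.
\end{proof}

Our hard instances are large, but none of their small parts is dense. They come from the next lemma, which is the usual probabilistic construction of expanders, or of somewhere condensers in the language of~\cite{BKSSW}.

\begin{lemma}\label{lem:sparse}
For all $s\ge2$ and $\gamma>0$ there is a constant $c$ with the following property. If $q\le N$, $Z\ge1$ and $NZ^{s-1}\le N^{-\gamma}q^s$, then there are maps $\phi_1,\dots,\phi_s:[N]\to[q]$ such that:
\begin{enumerate}
\item[(a)] The image $G\subseteq[q]^s$ of $(\phi_1,\dots,\phi_s)$ has at least $N/c$ elements.
\item[(b)] Let $P$ be any set, and let $A\subseteq[N]\times P$ have at most $Z$ elements in each fiber $[N]\times\{y\}$. Then for some $i$, the map $(x,y)\mapsto(\phi_i(x),y)$ takes at least $|A|/(cs)$ values on $A$.
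\end{enumerate}
\end{lemma}
\begin{proof}
Let $c\ge\max\{3,(s+1)/\gamma\}$ be an integer, and choose the maps uniformly at random. Fix $1\le k\le\min\{Z,q\}$. The probability that some product of $s$ sets of size $k$ receives at least $ck$ points of $[N]$ is at most
\[
q^{sk}\binom{N}{ck}\Big(\frac kq\Big)^{sck}\le q^{sk}\left(\frac{3Nk^{s-1}}{c\,q^s}\right)^{ck}\le N^{sk-\gamma ck}\le N^{-k}.
\]
These probabilities sum to less than $1$, so we can fix maps for which none of the events occurs. The case $k=1$ gives~(a).

For a nonempty $A_0\subseteq[N]$ with $|A_0|\le Z$, take $k=\max_i|\phi_i(A_0)|$. We obtain $|A_0|<ck\le c\sum_i|\phi_i(A_0)|$. Summing over the fibers of $A$ gives~(b).
\end{proof}

By choosing a preimage of each element of $G$, we can also apply~(b) to subsets of $G\times P$. It then says that an element of $G$ can be replaced by one of its $s$ coordinates, at the loss of a constant factor in $|A|$.

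The next lemma will let many relations of size $N$ act like one relation of unlimited size.

\begin{lemma}\label{lem:code}
Let $t\ge2$, $L=t+t(t+1)^2/2$ and $N=n^t$. There is an injective encoding $[N]\to[n]^L$ with the following property. Let $1\le k\le t/2$ and $A\subseteq[N]^k$ with $|A|\le N^{1-2k/t}$. After each coordinate is encoded, some $t$ of the $kL$ symbols jointly take $\Omega(|A|)$ values on $A$.
\end{lemma}
\begin{proof}
For each $\ell\in[t]$, apply Lemma~\ref{lem:sparse} with $s=t+1$, $\gamma=1/t$, $q=n^\ell$ and $Z=n^{\ell-1}$. Its hypothesis reads $n^{t\ell}\le n^{t\ell+\ell-1}$, which holds. This gives $t+1$ maps \emph{of length $\ell$} from $[N]$ to $[n]^\ell$. The encoding of a number consists of its $t$ digits in base $n$ and its images under all these maps.

For $x\in A$ and $0\le i\le k$, let $d_i(x)$ be the number of points of $A$ that share the first $i$ coordinates of $x$. The vector $(\lceil\log_n d_i(x)\rceil)_i$ has $\BO(1)$ possible values. So it equals one fixed vector $(\lambda_0,\dots,\lambda_k)$ on a set $A'\subseteq A$ of size $\Omega(|A|)$, where $t-2k\ge\lambda_0\ge\dots\ge\lambda_k=0$. Put $\ell_i=\lambda_{i-1}-\lambda_i+2$, so that $\sum_i\ell_i\le t$.

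A prefix of length $i-1$ that occurs in $A'$ is shared by at most $n^{\lambda_{i-1}}$ points of $A$. Each of its extensions to length $i$ in $A'$ is shared by more than $n^{\lambda_i-1}$ points. Hence it has at most $n^{\ell_i-1}$ such extensions.

For $i=k,k-1,\dots,1$, we now replace coordinate $i$ of $A'$ by its image under a map of length $\ell_i$. At that moment the first $i$ coordinates are still unchanged, so every fiber along coordinate $i$ has at most $n^{\ell_i-1}$ elements. By Lemma~\ref{lem:sparse}(b), some choice of the map loses only a constant factor. At most $t$ symbols remain in the end, and we add arbitrary ones to reach $t$.
\end{proof}

In the rest of the paper, a hard instance is specified by a set $J$ that is a product of relations on disjoint edges covering $V$. We put $R_e=\pi_eJ$ for every edge $e$, so the result set is exactly $J$. When $N$ has to be a perfect power we round it down, which affects only constant factors.

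\begin{proof}[Proof of Theorem~\ref{th:lower}]
(a) Take $r$ disjoint groups of $\alpha$ attributes. The edges are the groups and all sets of $\alpha-1$ attributes. The groups form a cover and the attribute weights $1/\alpha$ are feasible, so $\rho=r$.

Let $q=\lfloor N^{1/(\alpha-1)}\rfloor$ and $Z=N^z$, where $1/\alpha^2<z<1/(\alpha-1)^2$. Lemma~\ref{lem:sparse} applies with $s=\alpha$ and gives $G\subseteq[q]^\alpha$. Put $J=G^r$. Then $|J|=\Omega(N^r)$, and every relation has at most $N$ tuples.

Let $A$ be the result set of a subinstance with at most $M'$ tuples. The projection of $A$ on each group has size at most $M'\le Z$. Applying Lemma~\ref{lem:sparse}(b) to one group after another, we find one attribute per group such that the projection $A'$ of $A$ on these $r$ attributes has size $\Omega(|A|)$. Any $\min\{r,\alpha-1\}$ of them lie in a common edge, so they take at most $M'$ joint values. Shearer's inequality gives $|A'|\le(M')^\sigma$. Now apply Lemma~\ref{lem:epoch} with $\Lambda=\BO((M')^\sigma)$.

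(b) We may assume $\delta<1$. Let $t=\lceil4r/\delta\rceil$, and take $r$ disjoint groups of $L$ attributes. The edges are the groups and all sets of $t$ attributes. The weights $1/L$ show that $\rho=r$. Let $J$ be the encoding of $[N]^r$ from Lemma~\ref{lem:code}. Every relation has at most $N$ tuples.

Let $C$ be a large constant, and suppose that a subinstance with at most $M'$ tuples has more than $CM'$ results. Take $\lfloor CM'\rfloor+1\le N^{1-\delta/2}$ of them. By Lemma~\ref{lem:code} they have more than $M'$ distinct projections on some edge, a contradiction. So Lemma~\ref{lem:epoch} applies with $\Lambda=CM'$.
\end{proof}

\section{Undecidability}\label{sec:undec}

We now prove Theorem~\ref{th:main}. The join has three kinds of components. The \emph{core} is meant to hold a relation whose projections have the sizes prescribed by $f$. The \emph{ruler} enforces upper bounds on these sizes: an instance that exceeds them has few results. The \emph{switches} enforce lower bounds: an instance that falls short of them allows the algorithm to reuse the contents of memory. An instance that escapes both effects exists precisely when $f$ is almost entropic.

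\subsection{Construction}

Fix a bijection $b\mapsto S(b)$ from $[s]^p$ to the subsets of $[m]$. Fix also an integer $F$ with $F>\max_Sf(S)$ and $F\ge4s/\delta$. We first introduce \emph{variables}, which form $p+2$ disjoint \emph{components}:
\begin{itemize}
\item the ruler $Y=\{y_1,\dots,y_F\}$;
\item the core $X=\{x_1,\dots,x_m\}\cup\{z_S:S\subseteq[m]\}$;
\item the switches $U_j=\{u_{j,1},\dots,u_{j,s}\}$, for $j\in[p]$.
\end{itemize}
Write $X_S=\{x_i:i\in S\}$ and $K_S=X_S\cup\{z_S\}$.

A \emph{cap} is a pair $(C,k)$, which expresses that $C$ should take at most $N^{k/F}$ values. The caps are
\[
(X_S,\,f(S))\ \text{ for }S\ne\emptyset,\qquad
(\{z_S\},\,F-f(S))\ \text{ for }f(S)>0,\qquad
(U_j\setminus\{u_{j,i}\},\,F-1)\ \text{ for all }j,i.
\]
In each of them $0\le k<F$. For $b\in[s]^p$, the \emph{view} $W_b$ is the set
\[
W_b=Y\cup K_{S(b)}\cup\{u_{1,b_1},\dots,u_{p,b_p}\}.
\]

Let $\nu$ be the number of variables, $t=\lceil4\nu/\delta\rceil$, and $L$ as in Lemma~\ref{lem:code}. Each variable stands for its own set of $L$ attributes, and we identify a set of variables with the union of their attributes. The edges of the join are:
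\begin{enumerate}
\item the $p+2$ components;
\item for each cap $(C,k)$ and each set $Y'$ of $F-k$ ruler variables, the \emph{cap edge} $C\cup Y'$;
\item for each view, all sets of $t$ of its attributes, called \emph{view edges}.
\end{enumerate}

The components form a cover, so $\rho\le p+2$. For the converse, give weight $1/F$ to each ruler variable, $1/s$ to each switch variable, $1$ to $z_\emptyset$, and $0$ to the rest. Spread the weight of each variable evenly over its attributes. Every component weighs~$1$. A cap edge of the core weighs at most~$1$, because $z_\emptyset$ is in no cap. A cap edge of a switch weighs $(s-1)/s+1/F\le1$, and a view edge weighs at most $t/L\le1$. Hence $\rho=p+2$.

\subsection{Lower bound when $f$ is almost entropic}

Assume that $N$ is a perfect $(Ft)$-th power, and let $g=N^{1/F}$. We turn entropies into cardinalities by the method of types, as in~\cite{Chan,GT}.

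\begin{lemma}\label{lem:core}
Let $f$ be almost entropic and $\eta>0$. There is a relation $R_X$ on the variables of $X$ such that $N^{1-\eta}\le|R_X|\le N$, the projection on each $K_S$ is injective, and $|\pi_CR_X|\le g^k$ for each cap $(C,k)$ of the core.
\end{lemma}
\begin{proof}
Let $\zeta\in(0,1)$ be small. Choose $\xi=(\xi_1,\dots,\xi_m)$ with rational probabilities such that $|H(\xi_S)-f(S)|<\zeta$ for all $S$, where $\xi_S=(\xi_i)_{i\in S}$. Let $\ell$ be the largest multiple of the common denominator that is at most $\log_2g$. Let $T$ be the set of sequences of $\ell$ outcomes of $\xi$ in which the frequency of each outcome equals its probability. We regard $T$ as a relation on $x_1,\dots,x_m$, where $x_i$ is the sequence of $i$-th entries.

The projection $\pi_{X_S}T$ is the analogous set for $\xi_S$. Its size is a multinomial coefficient, equal to $2^{\ell H(\xi_S)-\BO(\log\ell)}$. Therefore
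\[
g^{f(S)-2\zeta}\le|\pi_{X_S}T|\le g^{f(S)+2\zeta}.
\]
Permuting the $\ell$ positions acts transitively on $T$, so all fibers of this projection have the same size.

Since $f([m])\le F-1$, we have $|T|\le N$ for small $\zeta$. The set $T'=T\times[\lfloor N/|T|\rfloor]$ has between $N/2$ and $N$ elements. For each $S$, number the elements of $T'$ that have the same $X_S$-value, and let $z_S$ be the number assigned to an element. Then $K_S$ determines the element, and $z_S$ takes $|T'|/|\pi_{X_S}T|\le g^{F-f(S)+2\zeta}$ values.

Thus every cap of the core holds up to a factor $g^{2\zeta}$. For each cap $(C,k)$ in turn, keep only the tuples with one of the $g^k$ most frequent $C$-values. Each such step keeps at least a $g^{-2\zeta}$ fraction. There are at most $2^{m+1}$ steps, so at least $N^{1-\eta}$ tuples remain if $\zeta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
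Let $q=\lfloor N^{(1-1/F)/(s-1)}\rfloor$ and $Z=N^{(1-\delta/2)/(s-1)^2}$. Then
\[
\log_N\frac{q^s}{NZ^{s-1}}=\frac{\delta/2-s/F}{s-1}-o(1)\ge\frac{\delta}{4(s-1)}-o(1).
\]
So Lemma~\ref{lem:sparse} applies and gives a set $G\subseteq[q]^s$ with $\Omega(N)\le|G|\le N$. It meets the caps of a switch, because $q^{s-1}\le g^{F-1}$.

Put $[g]^F$ on the ruler, the relation $R_X$ of Lemma~\ref{lem:core} on the core, and $G$ on every switch. Let $J$ be the product of these relations, so $|J|=\Omega(N^{\rho-\eta})$. Each variable takes at most $N$ values. We identify them with elements of $[N]$ and encode them by Lemma~\ref{lem:code}. Every relation $\pi_eJ$ has at most $N$ tuples: a cap edge has at most $g^kg^{F-k}$, and a view edge has at most $(N^{1/t})^t$.

Let $A\subseteq J$ with $|A|\le Z$. Applying Lemma~\ref{lem:sparse}(b) to one switch after another, we find $b\in[s]^p$ such that the projection of $A$ on $Y\cup X\cup\{u_{1,b_1},\dots,u_{p,b_p}\}$ has size $\Omega(|A|)$. Since $K_{S(b)}$ determines the core tuple, the projection on $W_b$ has the same size. As $Z\le N^{1-2\nu/t}$, Lemma~\ref{lem:code} gives a view edge on which $A$ has $\Omega(|A|)$ distinct projections.

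For $M\le N^{(1-\delta)/(s-1)^2}$ we have $M'=o(Z)$. As in the proof of Theorem~\ref{th:lower}(b), it follows that a subinstance with at most $M'$ tuples has $\BO(M')$ results. Lemma~\ref{lem:epoch} gives the bound $\Omega(N^{\rho-\eta}/(B\log N))$. Since $\eta>0$ is arbitrary, the logarithm can be absorbed.
\end{proof}

\subsection{Algorithm when $f$ is not almost entropic}

The almost entropic functions form a closed cone that does not contain $f$. Hence there is $\Delta>0$ such that
\begin{equation}\label{eq:gap}
\max_{S\subseteq[m]}|\lambda H(\xi_S)-f(S)|\ge\Delta
\end{equation}
for all $\lambda>0$ and all random variables $\xi_1,\dots,\xi_m$ with finitely many values. Let $\varepsilon=\min\{\Delta/4,1/2\}/F$. Choose an integer $D=\Theta(\min\{M^{1/p},N^\varepsilon\})$ with $1\le D\le N^\varepsilon$, small enough that $D^p$ tuples from each relation fit in memory.

\subsubsection{Algorithm overview}

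The input is now an arbitrary instance. The value of a variable is simply the tuple of values of its $L$ attributes. For a cap $(C,k)$, a value of $C$ is \emph{popular} if it occurs in at least $N^{1-k/F}/D$ tuples of the relation of some edge $C\cup Y'$ of this cap. There are at most $2^F$ such edges, so
\begin{equation}\label{eq:pop}
C\text{ has at most }2^FDN^{k/F}\text{ popular values.}
\end{equation}
A tuple of the core or of a switch is \emph{good} if its $C$-value is popular for every cap $(C,k)$ of its component. Otherwise it is \emph{bad}. The algorithm has four steps.

\begin{enumerate}
\item For each $S\subseteq[m]$ in turn, sort the remaining good core tuples by $K_S$. Remove as many \emph{groups} as possible, each consisting of exactly $D$ tuples that agree on $K_S$, and label these groups with $S$. The good tuples that remain at the end are \emph{leftovers}.
\item List the results that use a bad tuple or a leftover explicitly on disk, and emit them.
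\item For each $j\in[p]$ and $i\in[s]$, construct a partition $\mathcal P_{j,i}$ of the good tuples of switch $j$. It consists of as few groups as possible, each with at most $D$ tuples that agree on $U_j\setminus\{u_{j,i}\}$.
\item A \emph{cell} is a product $\{y\}\times\Gamma_0\times\Gamma_1\times\dots\times\Gamma_p$. Here $y$ is a tuple of the ruler, $\Gamma_0$ is a core group with some label $S(b)$, and $\Gamma_j\in\mathcal P_{j,b_j}$ for $j\in[p]$. For each cell build a tile, which contains for every edge $e$ the projections of the cell on $e$ that belong to $R_e$.
\end{enumerate}

\subsubsection{Correctness}

Every result not handled in step~2 lies in exactly one cell. Its core tuple determines $\Gamma_0$ and $b$, and its switch tuples then determine the other groups. Because the components are edges, the results of a tile are exactly the results in its cell. It remains to check that the tiles fit in memory. A cell has up to $D^{p+1}$ elements, but no edge sees all of its factors.

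\begin{lemma}\label{lem:cell}
The projection of a cell on any edge has at most $D^p$ tuples.
\end{lemma}
\begin{proof}
A component or a cap edge meets at most one of the factors $\Gamma_0,\dots,\Gamma_p$, so its projection has at most $D$ tuples. Now consider a view $W_{b'}$. If $b'=b$, then $\Gamma_0$ is constant on $K_{S(b')}$. If $b'_j\ne b_j$ for some $j$, then $\Gamma_j$ is constant on $u_{j,b'_j}$. In both cases at most $p$ factors vary on $W_{b'}$.
\end{proof}

\subsubsection{I/O complexity}

Two lemmas show that step~2 has little to do. The first explains the role of the ruler.

\begin{lemma}\label{lem:bad}
For each bad tuple, at most $N/D$ tuples of the ruler satisfy, together with it, all cap relations of its component.
\end{lemma}
\begin{proof}
Suppose that its $C$-value is not popular for the cap $(C,k)$, and put $j=F-k\ge1$. The ruler tuples in question have at most $N^{j/F}/D$ projections on any $j$ of the $F$ variables. By Shearer's inequality there are at most $N/D^{F/j}\le N/D$ of them.
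\end{proof}

The second lemma is the only place where the assumption on $f$ is used.

\begin{lemma}\label{lem:left}
There are at most $N/D$ leftovers.
\end{lemma}
\begin{proof}
Suppose that there are more, and pick one uniformly at random. For a set $C$ of core variables, let $h(C)$ be the entropy of its $C$-value multiplied by $F/\log_2N$. Put $d=F\log_ND\le\Delta/4$. Leftovers are good, so~\eqref{eq:pop} gives
\[
h(X_S)\le f(S)+d+o(1),\qquad h(z_S)\le F-f(S)+d+o(1)
\]
for all $S$. Where the corresponding cap is absent, the inequality is trivial.

Fewer than $D$ leftovers share any $K_S$-value, so each such value has probability less than $D^2/N$. Hence $h(K_S)\ge F-2d$, and
\[
h(X_S)\ge h(K_S)-h(z_S)\ge f(S)-3d-o(1).
\]
Thus $|h(X_S)-f(S)|\le3\Delta/4+o(1)$ for all $S$, which contradicts~\eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Finding the good tuples and performing steps~1 and~3 takes a constant number of sorts of the input.

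In step~2, consider the core and each switch in turn. Form the product of its bad tuples with the ruler, which has at most $N^2$ pairs, and filter it through the cap relations of that component by Lemma~\ref{lem:lookup}. By Lemma~\ref{lem:bad}, at most $N^2/D$ pairs remain. Multiply them by the relations of the other $p$ components. Likewise, multiply the leftovers by the relations of the other $p+1$ components.

By Lemma~\ref{lem:left}, we have written $\BO(N^{p+2}/D)$ tuples over $V$ in total, and they include every result wanted in step~2. We remove duplicates and filter the list through all relations. Since $N^2\le N^{p+2}/D$, the step costs $\TO(N^\rho/(DB))$ I/Os.

There are at most $N/D$ core groups. In $\mathcal P_{j,i}$, each value of $U_j\setminus\{u_{j,i}\}$ accounts for at most one group with fewer than $D$ tuples. By~\eqref{eq:pop} and $D^2\le N^{1/F}$,
\[
|\mathcal P_{j,i}|\le N/D+2^FDN^{1-1/F}=\BO(N/D).
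\]
So there are $\BO(N(N/D)^{p+1})$ cells. By Lemma~\ref{lem:cell}, their projections have total size
\[
\BO\big(N(N/D)^{p+1}D^p\big)=\BO(N^\rho/D).
\]
We write these projections using nested loops over the groups, with a scan of the ruler innermost. We then filter them by Lemma~\ref{lem:lookup} and sort them by cell. Hence step~4 also costs $\TO(N^\rho/(DB))$ I/Os.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Choose a rational $\delta\in(0,1-\mu]$ and $(p,s)=(m,2)$. If $f$ is almost entropic, then $\theta_Q(\mu)=\rho$. Otherwise $\theta_Q(\mu)\le\rho-\min\{\mu/m,\varepsilon\}<\rho$. A decision procedure would therefore contradict Yashfe's theorem.

(b) Choose $\delta=1/2$ and $(p,s)=(1,2^m)$, so that $\rho=3$. If $f$ is almost entropic, then $\theta_Q(\mu)=3$ for all small $\mu$, and $\chi(Q)=0$. Otherwise $\theta_Q(\mu)\le3-\mu$ for all $\mu\le\varepsilon$, and $\chi(Q)\ge1$. Yashfe's theorem applies again.
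\end{proof}

\section{Conclusion}\label{sec:concl}

The triangle bound of Pagh and Silvestri extends to all joins once the arity is taken into account. The general bound is $N^\rho/(M^{\sigma-1}B)$ with $\sigma=\max\{1,\rho/(\alpha-1)\}$, up to logarithmic factors. Individual joins may be easier, but no procedure can recognize all those that are. Exact formulas for the I/O complexity can therefore exist only for restricted classes of joins or restricted memory sizes.

Several questions remain. The joins in Theorem~\ref{th:main} have unbounded arity, and we do not know whether the problem is decidable for ternary relations. Theorem~\ref{th:lower}(a) treats integer $\rho$ and $M\le N^{1/\alpha^2}$, so the best bound in terms of $\rho$ and $\alpha$ is not determined here outside that range. Finally, our algorithms write their tiles to disk, and it would be useful to reach the same I/O bounds in near-linear space.

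\end{document}
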